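# A short proof of the giant vortex theorem of Correggi and Dimonte

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correggi and Dimonte proved that a Bose–Einstein condensate rotating at speed $\Omega_0\varepsilon^{-4}$ in an anharmonic trap has no vortices in its bulk when $\Omega_0$ exceeds an explicit constant $\Omega_c$. We give a short, self-contained proof of this theorem and of the accompanying energy and degree estimates. The proof expands the energy directly around the $\varepsilon$-independent limit profile. It improves the pointwise error from $\varepsilon^{1/2}$ to $\varepsilon$, up to logarithms. A brief additional argument shows that $\Omega_c$, which was conjectured to be sharp, is not.

## 1. Results

### Setting

Fix $s>2$ and $\omega>0$ (called $\Omega_0$ in [CD]). Put $\Omega=\omega\varepsilon^{-4}$ and $L=|\log\varepsilon|$. The Gross–Pitaevskii energy is

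$$
\mathcal E[\psi]=\int_{\mathbb R^2}\tfrac12|(\nabla-i\Omega x^\perp)\psi|^2+\Omega^2W(|x|)|\psi|^2+\varepsilon^{-2}|\psi|^4,
\qquad W(r)=\frac{r^s-1}{s}-\frac{r^2-1}{2}.
$$

Let $E^{\rm GP}$ be its minimum under the constraint $\int|\psi|^2=1$.

With $\alpha=\omega\sqrt{s+2}$, the limit problem is

$$
E_0=\min\Big\{\int_{\mathbb R}\tfrac12f'^2+\tfrac{\alpha^2}{2}y^2f^2+\tfrac1{2\pi}f^4\ :\ \int_{\mathbb R} f^2=1\Big\}.
$$

By the direct method and strict convexity in $f^2$, it has a unique positive minimizer $g$. By rearrangement, $g$ is even and nonincreasing in $|y|$. It solves

$$
g''=\big(\alpha^2y^2+\tfrac2\pi g^2-2\mu\big)g,\qquad \mu=E_0+\tfrac1{2\pi}\int g^4. \tag{1}
$$

The constant $\Omega_c$ is the largest solution $\omega$ of

$$
\omega=\frac4{s+2}\Big(\mu-\frac{g(0)^2}{2\pi}\Big). \tag{2}
$$

For $a>0$, the bulk is

$$
\mathcal A_{\rm bulk}=\big\{x:\ g\big((|x|-1)/\varepsilon^2\big)\ge L^{-a}\big\}.
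$$

The energy estimate of [CD] involves one more quantity. Fix any $\eta_1>0$, and set $\eta=\eta_1L$ and $\mathcal A=\{||x|-1|<\varepsilon^2\eta\}$. Define $\varepsilon^{-4}E_\star$ as the infimum of the energy, integrated over $\mathcal A$ only, among states $f(r)e^{i\nu\theta}$ of unit mass on $\mathcal A$. Here $f$ is real, $\nu$ is any real number, and no boundary condition is imposed.

**Theorem 1.** *Let $\omega>\Omega_c$ and $a>0$. As $\varepsilon\to0$, the following hold uniformly over all minimizers $\psi$.*

*(i) $\psi$ has no zero in $\mathcal A_{\rm bulk}$, and uniformly there*

$$
|\psi(x)|=\frac1{\sqrt{2\pi}\,\varepsilon}\,g\Big(\frac{|x|-1}{\varepsilon^2}\Big)\Big(1+O\big(\varepsilon L^{2a+1/2}\big)\Big).
$$

*(ii) $E^{\rm GP}=\varepsilon^{-4}E_0+O(1)=\varepsilon^{-4}E_\star+O(1)$.*

*(iii) The degree of $\psi$ is $\Omega+O(1)$ on every circle $|x|=R$ in $\mathcal A_{\rm bulk}$, in particular when $R=1+O(\varepsilon^2)$.*

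**Theorem 2.** *There is $\delta=\delta(s)>0$ such that (i)–(iii) hold for every $\omega>\Omega_c-\delta$.*

### Previous work

Rougerie [R] obtained a giant vortex at fixed coupling for $s=4$. Correggi, Pinsker, Rougerie and Yngvason [CPRY] proved that the bulk is vortex-free in the present regime when $\omega$ is sufficiently large.

The best previous result is due to Correggi and Dimonte [CD, Theorems 2.1–2.3]. For $\omega>\Omega_c$ they proved:

- statement (i) with error $O(\varepsilon^{1/2}L^{C})$, which is their main theorem;
- $E^{\rm GP}=\varepsilon^{-4}E_\star+O(1)=\varepsilon^{-4}E_0+O(L^7)$;
- statement (iii) for $R=1+O(\varepsilon^2)$.

They conjectured that $\Omega_c$ is the sharp threshold [CD, Remark 2.2]. I know of no other proof of their theorems. The recent paper [CGL] concerns attractive interactions and does not cover this problem.

### What is new

The main contribution is the simpler proof. In [CD], the minimizer is divided by an $\varepsilon$-dependent profile with an optimized phase. This requires:

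- constructing a family of such profiles and proving pointwise bounds on them (Propositions 3.1, 3.4, 3.5);
- computing the optimal phase (Proposition 3.7);
- comparing the optimal profile with $g$ (Propositions 3.8, 3.9);
- proving positivity of a second, $\varepsilon$-dependent cost function (Propositions 3.12–3.14);
- importing the exponential decay of minimizers from [CPRY] (Proposition 3.3).

None of these steps is needed here. We divide by $g$ itself. The first-order error in the potential is then odd in $y$, so one integration by parts lets the kinetic energy absorb it. A suitably chosen cutoff replaces the decay estimates for minimizers.

The error in (i), the first estimate in (ii), and Theorem 2 are also new. Theorem 2 disproves the sharpness conjecture.

Several ingredients are borrowed, and all are proved below in the form used. Dividing by a positive solution is the device of Lassoued and Mironescu [LM]. Integrating the current by parts against a potential function follows [CRY, CD]. Lemma 3 streamlines [CD, Proposition 3.10], and Lemma 4 follows [CD, Proposition 3.11]. We also use IMS localization [CFKS] and the idea of the Brezis–Gallouët inequality [BG]. Only textbook facts are assumed, such as Sobolev embeddings and interior elliptic regularity.

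Throughout, $\varepsilon$ is small, and constants depend only on $s,\omega,a,\eta_1$.

## 2. The limit profile

Define

$$
\tau=\frac1{\alpha^2}\Big(\mu-\frac{g(0)^2}{2\pi}\Big),\qquad
M(y)=\int_y^\infty z\,g(z)^2\,dz .
$$

The function $M$ is even and positive. Equation (2) says that $4\omega\tau=1$.

**Lemma 3.** *For every $\omega>0$ we have $M\le\tau g^2$ on $\mathbb R$.*

*Proof.* By (1), the integrable function $g'^2+(2\mu-\alpha^2y^2-g^2/\pi)g^2$ has derivative $-2\alpha^2yg^2$. Hence

$$
2\alpha^2M=g'^2+\big(2\mu-\alpha^2y^2-\tfrac1\pi g^2\big)g^2=g'^2-gg''+\tfrac1\pi g^4. \tag{3}
$$

In particular $M(0)=\tau g(0)^2$, so $\tau>0$. The even function $K=\tau g^2-M$ vanishes at $0$ and at $\pm\infty$.

We have $K'/g^2=2\tau g'/g+y$, and (3) gives $(g'/g)'=g^2/\pi-2\alpha^2M/g^2$. Therefore

$$
-\Big(\frac{K'}{g^2}\Big)'+4\alpha^2\tau\,\frac K{g^2}=Q,\qquad Q:=4\alpha^2\tau^2-1-\frac{2\tau}\pi g^2. \tag{4}
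$$

Suppose $K$ has a negative minimum at $y_1>0$. Then (4) gives $Q(y_1)<0$. Since $Q$ is nondecreasing in $|y|$, it is negative on all of $[-y_1,y_1]$. But $K(0)=0>K(\pm y_1)$, so $K$ has a nonnegative maximum inside that interval. There (4) gives $Q\ge0$, a contradiction. ∎

We record two consequences. First, for $y\ge0$ we have $M'\le-yM/\tau$, so $M$ has Gaussian decay. So does $g$, because $g(y+1)^2\le M(y)$ for $y\ge1$.

Second, the even function $M_3(y)=\int_y^\infty z^3g^2\,dz$ satisfies

$$
0\le M_3(y)=y^2M(y)+2\int_{|y|}^\infty zM\,dz\le(\tau y^2+2\tau^2)\,g(y)^2. \tag{5}
$$

**Lemma 4.** *$\Omega_c$ exists, and $4\omega\tau<1$ for all $\omega>\Omega_c$.*

*Proof.* The space $\Sigma=\{f\in H^1(\mathbb R):yf\in L^2\}$ embeds compactly in $L^2\cap L^\infty$. If $\omega_j\to\omega>0$, the corresponding minimizers $g_j$ form a minimizing sequence for the problem at $\omega$, bounded in $\Sigma$. By uniqueness, $g_j\to g$ in $L^2\cap L^\infty$. Thus $\mu$ and $\tau$ are continuous in $\omega$.

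The bound $\int g^4\le g(0)^2$ and a Gaussian trial function give $\alpha^2\tau\le E_0\le\alpha/2+C\sqrt\alpha$, with $C$ absolute. Hence $\limsup_{\omega\to\infty}4\omega\tau\le2/\sqrt{s+2}<1$.

Since $g''(0)\le0$, equation (1) gives $g(0)^2\le\pi\mu$. Thus $\alpha^2\tau\ge E_0/2\ge c\alpha^{2/3}$ with $c>0$ absolute, where the last bound follows by dropping the kinetic term and scaling. Hence $4\omega\tau\to\infty$ as $\omega\to0$. Both claims now follow by continuity. ∎

## 3. Expansion of the energy around $g$

Put $h=\varepsilon^2$ and write polar coordinates as

$$
r=1+hy,\qquad\theta=ht,\qquad (y,t)\in S=(-\eta,\eta)\times(0,2\pi/h).
$$

Note that $h\eta\to0$. For functions on $S$ write

$$
\langle F\rangle=\frac h{2\pi}\iint_SF\,dy\,dt,\qquad \|F\|=\langle|F|^2\rangle^{1/2}.
$$

Call $u\in H^1(S)$ *admissible* if it vanishes at $y=\pm\eta$, if $\|gu\|\le1$, and if $u(y,2\pi/h)=e^{i\sigma}u(y,0)$ for some real constant $\sigma$. To such a $u$ we associate a state on $\mathcal A$, slit along $\theta=0$:

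$$
\Psi=(2\pi hr)^{-1/2}e^{i\Omega\theta}\phi,\qquad\phi=g(y)\,u(y,t). \tag{6}
$$

Its mass is $\int|\Psi|^2=\|\phi\|^2$. Define

$$
\mathcal G[\Psi]=h^2\mathcal E[\Psi]+\mu\Big(1-\int|\Psi|^2\Big)-E_0,
$$

$$
D=\|g\nabla u\|^2,\qquad N=\big\langle r^{-1}g^4(|u|^2-r)^2\big\rangle,
$$

where $\nabla u=(u_y,u_t)$. For states defined only on $\mathcal A$, all integrals are over $\mathcal A$.

**Proposition 5.** *If $4\omega\tau<1$, there are $c,C>0$ such that every admissible $u$ satisfies*

$$
c(D+N)-Ch^2\le\mathcal G[\Psi]\le C(D+N)+Ch^2 .
$$

*Proof.* **Step 1: an identity.** We use

$$
\int r\,|\partial_r(r^{-1/2}\phi)|^2dr=\int\Big(|\partial_r\phi|^2-\frac{|\phi|^2}{4r^2}\Big)dr
$$

and

$$
h\big(r^{-1}\partial_\theta-i\Omega r\big)(e^{i\Omega\theta}\phi)=e^{i\Omega\theta}\Big(\frac{\phi_t}r-\frac{i\omega}h\big(r-r^{-1}\big)\phi\Big).
$$

With $J=\operatorname{Im}(\bar\phi\phi_t)$, they give

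$$
h^2\mathcal E[\Psi]=\Big\langle\tfrac12|\phi_y|^2+\frac{|\phi_t|^2}{2r^2}-bJ+V|\phi|^2+\frac{|\phi|^4}{2\pi r}\Big\rangle .
$$

Here, by Taylor's formula, for some constant $\gamma$,

$$
b=\frac\omega h(1-r^{-2})=2\omega y+O(hy^2),
$$

$$
V=\frac{\omega^2}{h^2}\Big(\frac{r^s-1}s+\frac{r^{-2}-1}2\Big)-\frac{h^2}{8r^2}
=\frac{\alpha^2}2y^2+\gamma hy^3+O\big(h^2(1+y^4)\big).
$$

Equation (1) and an integration by parts in $y$ give

$$
\Big\langle\tfrac12|\phi_y|^2+\big(\tfrac{\alpha^2}2y^2+\tfrac1\pi g^2-\mu\big)|\phi|^2\Big\rangle=\tfrac12\|gu_y\|^2. \tag{7}
$$

Completing the square gives

$$
\langle r^{-1}|\phi|^4\rangle=N+2\langle g^2|\phi|^2\rangle-\langle rg^4\rangle .
$$

By parity and Gaussian decay, $\langle rg^4\rangle=\int_{-\eta}^\eta g^4=2\pi(\mu-E_0)+O(h^2)$.

Set $X=\|(1+y^2)\phi\|$. We combine these formulas, using $r^{-2}=1+O(h\eta)$ and $\langle y^2|J|\rangle\le X\sqrt D$. The result is

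$$
\mathcal G[\Psi]=\tfrac12D-2\omega\langle yJ\rangle+\tfrac1{2\pi}N+\gamma h\langle y^3|\phi|^2\rangle
+O\big(h\eta D+hX\sqrt D+h^2X^2+h^2\big). \tag{8}
$$

**Step 2: three integrations by parts.** Since $yg^2=-M'$, Lemma 3 gives, for compactly supported $v\in H^1(\mathbb R)$,

$$
\Big|\int yg^2|v|^2\Big|=\Big|\int M\,(|v|^2)'\Big|\le2\tau\,\|gv\|_{L^2}\|gv'\|_{L^2}. \tag{9}
$$

Expand $u=\sum_ku_k(y)e^{ikt}$, with $k\in h(\frac\sigma{2\pi}+\mathbb Z)$. Parseval's identity and (9) yield

$$
|\langle yJ\rangle|=\Big|\sum_kk\int yg^2|u_k|^2\Big|
\le\tau\sum_k\int g^2\big(k^2|u_k|^2+|u_k'|^2\big)=\tau D. \tag{10}
$$

Next, by (5),

$$
|\langle y^3|\phi|^2\rangle|=|\langle M_3\,\partial_y|u|^2\rangle|\le CX\sqrt D .
$$

Finally, by Lemma 3 and $\|\phi\|\le 1$,

$$
\|y^2\phi\|^2=\langle M\,\partial_y(y^3|u|^2)\rangle\le\tau\|y^2\phi\|\big(3+2\eta\sqrt D\big),
$$

so $X\le C(1+\eta\sqrt D)$.

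The last two estimates turn (8) into

$$
\mathcal G[\Psi]=\tfrac12D-2\omega\langle yJ\rangle+\tfrac1{2\pi}N+O\big(h\eta D+h\sqrt D+h^2\big).
$$

By (10), the sum of the first two terms lies between $\frac12(1-4\omega\tau)D$ and $D$. Since $h\eta\to0$, Young's inequality for $h\sqrt D$ finishes the proof. ∎

## 4. Proof of Theorem 1

By Lemma 4, Proposition 5 applies.

### Localization

With $y=(|x|-1)/h$, set

$$
\zeta(y)=\min\Big\{\frac\pi2,\ h\big(e^{q(|y|-\eta/2)_+}-1\big)\Big\},\qquad
q=\frac2\eta\log\Big(1+\frac\pi{2h}\Big)=O(1).
$$

Let $\chi=\cos\zeta$ and $\xi=\sin\zeta$. Then $\chi=1$ for $|y|\le\eta/2$, and $\chi=0$ for $|y|\ge\eta$. The exponential shape gives $|\zeta'|\le q(\zeta+h)$, hence

$$
\zeta'^2\le C(\xi^2+h^2). \tag{11}
$$

Let $\psi$ be any finite-energy, unit-mass competitor for either $E^{\rm GP}$ or $E_\star$. With $\nabla_A=\nabla-i\Omega x^\perp$, we have the pointwise identity

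$$
|\nabla_A\psi|^2=|\nabla_A(\chi\psi)|^2+|\nabla_A(\xi\psi)|^2-h^{-2}\zeta'^2|\psi|^2 .
$$

Since also $|\psi|^4\ge|\chi\psi|^4$, we get

$$
\mathcal G[\psi]-\mathcal G[\chi\psi]\ge\int\Big(\big(\omega^2h^{-2}W-\mu\big)\xi^2-\tfrac12\zeta'^2\Big)|\psi|^2 .
$$

The function $W$ decreases on $[0,1]$ and increases on $[1,\infty)$, with $W(1)=0$ and $W''(1)=s-2>0$. Thus $h^{-2}W\ge c\eta^2\to\infty$ wherever $\xi\ne0$. By (11), the last integral is at least $-Ch^2$.

The state $\chi\psi$ has the form (6) with $u$ admissible. Proposition 5 therefore gives

$$
h^2\mathcal E[\psi]-E_0\ \ge\ c(D+N)-Ch^2. \tag{12}
$$

### Proof of (ii)

Inequality (12) bounds both $h^2E^{\rm GP}$ and $E_\star$ below by $E_0-Ch^2$.

For the upper bounds take

$$
u=\|\chi g\|^{-1}\chi(y)\,e^{ih\beta t},\qquad\beta=\lfloor\Omega\rfloor-\Omega .
$$

The associated $\Psi$ has unit mass, vanishes on $\partial\mathcal A$, and has the form $f(r)e^{i\lfloor\Omega\rfloor\theta}$. It is therefore a competitor in both problems. The Gaussian decay of $g$, together with $|\beta|\le1$ and $|\chi'|\le C$, gives $D+N=O(h^2)$. Proposition 5 then gives $h^2\mathcal E[\Psi]\le E_0+Ch^2$. ∎

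From now on $\psi$ is a minimizer, and $u$ is associated with $\chi\psi$. By (12) and (ii),

$$
D+N\le Ch^2,\qquad\text{that is,}\qquad\iint_S g^2|\nabla u|^2+r^{-1}g^4(|u|^2-r)^2\le C\varepsilon^2. \tag{13}
$$

### Proof of (i)

In two dimensions, the $H^1$ norm controls the supremum up to the logarithm of a Hölder norm. So a very crude Hölder bound will suffice.

The minimizer solves

$$
-\tfrac12\nabla_A^2\psi+\Omega^2W\psi+2h^{-1}|\psi|^2\psi=\lambda\psi,\qquad0\le\lambda\le2E^{\rm GP}\le Ch^{-2},
$$

and is smooth away from the origin. Let $B_R=\{|x|<R\}$. The energy bound gives $\|\psi\|_{H^1(B_3)}\le Ch^{-2}$. The equation and the embedding $H^1\subset L^6$ then give $\|\Delta\psi\|_{L^2(B_3)}\le Ch^{-7}$. By interior regularity,

$$
\|\psi\|_{C^{1/2}(B_2)}\le C\|\psi\|_{H^2(B_2)}\le Ch^{-7}. \tag{14}
$$

The bulk is a strip $|y|\le Y$. Since $g$ is positive and has Gaussian decay, $Y\to\infty$ and $Y\le\eta/2$. In particular $\chi=1$ there. On this strip consider the $t$-periodic function

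$$
v=|u|-\sqrt r=\sqrt r\,\Big(\frac{\sqrt{2\pi}\,\varepsilon|\psi|}{g}-1\Big).
$$

Any point $z_0=(y_0,t_0)$ of the strip is the centre of a unit half-disc $P$ contained in the strip. We have $|v|\le r^{-1/2}\big||u|^2-r\big|$ and $|\nabla v|\le|\nabla u|+h$. On $P$ we also have $1/g\le L^a$ and $|(1/g)'|\le CL^{2a}$, since $g'$ is bounded by (3). Thus (13) and (14) give

$$
\|v\|_{L^2(P)}\le C\varepsilon L^{2a},\qquad\|\nabla v\|_{L^2(P)}\le C\varepsilon L^a,\qquad\|v\|_{C^{1/2}(P)}\le Ch^{-7}.
$$

Let $m(\rho)$ be the mean of $v$ over the half-circle $\{|z-z_0|=\rho\}$ in $P$. The first bound gives $|m(\rho_1)|\le C\varepsilon L^{2a}$ for some $\rho_1\in(\frac12,1)$. The third gives $|v(z_0)-m(\rho_0)|\le Ch$ for $\rho_0=h^{16}$. The second, with Cauchy–Schwarz, gives

$$
|m(\rho_1)-m(\rho_0)|\le\frac1\pi\int_{P\cap\{|z-z_0|>\rho_0\}}\frac{|\nabla v|}{|z-z_0|}\,dz
\le\Big(\frac{\log(1/\rho_0)}\pi\Big)^{1/2}\|\nabla v\|_{L^2(P)}\le C\varepsilon L^{a+1/2}.
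$$

Hence $|v(z_0)|\le C\varepsilon L^{2a+1/2}$, which is (i). ∎

### Proof of (iii)

By (i), $\psi$ has the same degree $d$ on all circles $|x|=R$ in the bulk. By (6),

$$
d-\Omega=\frac1{2\pi}\int_0^{2\pi/h}\operatorname{Im}\frac{u_t}u\,dt\qquad(|y|\le Y).
$$

Average over $|y|\le1$, where $|u|\ge\frac12$ and $g\ge g(1)$. Cauchy–Schwarz and (13) give $|d-\Omega|\le Ch^{-1}\sqrt D\le C$. ∎

This completes the proof of Theorem 1.

## 5. The threshold is not sharp

*Proof of Theorem 2.* Let $\tau_*(\omega)\le\tau(\omega)$ be the smallest constant that can replace $\tau$ in (9). Then (10) holds with $\tau_*$. The hypothesis on $\omega$ was used only to absorb the term bounded in (10). So (i)–(iii) hold whenever $4\omega\tau_*<1$, and it suffices to prove this inequality in a neighbourhood of $\Omega_c$.

Below, quantities without an index refer to $\omega=\Omega_c$, so that $4\Omega_c\tau=1$. The function $K\ge0$ in (4) is not identically zero, because $Q$ is not constant. This has two consequences.

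- At a positive maximum of $K$, equation (4) gives $Q>0$. Hence $2\tau>1/\alpha$.
- By (1), $g$ and $K$ are real analytic. Hence $T:=M/g^2<\tau$ almost everywhere.

Suppose that $\omega_j\to\Omega_c$ and $4\omega_j\tau_*(\omega_j)\ge1$. Then there are compactly supported $f_j=g_jv_j\in H^1(\mathbb R)$ with $\|f_j\|_{L^2}=1$ and

$$
\liminf_{j\to\infty}\frac{p_j}{d_j}\ge2\tau,\qquad\text{where }\ p_j=\Big|\int y|f_j|^2\Big|,\quad d_j=\|g_jv_j'\|_{L^2}. \tag{15}
$$

The one-dimensional form of (7) gives

$$
\alpha_j^2p_j^2\le\|f_j'\|_{L^2}^2+\alpha_j^2\|yf_j\|_{L^2}^2\le d_j^2+2\mu_j .
$$

If $d_j\to\infty$ along a subsequence, then along it $\limsup p_j/d_j\le1/\alpha<2\tau$, contrary to (15). So $(d_j)$ is bounded, and $(f_j)$ is bounded in $\Sigma$. Passing to a subsequence, $f_j\to f$ in $L^2$ with $\|f\|_{L^2}=1$.

By the proof of Lemma 4, $g_j\to g$ in $L^2\cap L^\infty$, with $yg_j$ bounded in $L^2$. Hence $T_j=M_j/g_j^2\to T$ pointwise. By Lemma 3, $0\le T_j\le\tau_j\le C$. The integration by parts in (9) and dominated convergence now give

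$$
\frac{p_j}{d_j}\le2\|T_jf_j\|_{L^2}\longrightarrow2\|Tf\|_{L^2}<2\tau .
$$

This contradicts (15). ∎

Theorem 2 does not identify the true threshold for the appearance of vortices in the bulk.

## References

[BG] H. Brezis, T. Gallouët, *Nonlinear Schrödinger evolution equations*, Nonlinear Anal. 4 (1980), 677–681.

[CD] M. Correggi, D. Dimonte, *On the third critical speed for rotating Bose–Einstein condensates*, J. Math. Phys. 57 (2016), 071901; arXiv:1508.07235. Numbering follows the arXiv version.

[CFKS] H. L. Cycon, R. G. Froese, W. Kirsch, B. Simon, *Schrödinger Operators*, Springer, 1987, §3.1.

[CGL] M. Correggi, Y. Guo, Y. Luo, *From giant vortex states to bright solitons in rapidly rotating Bose–Einstein condensates with attractive interactions*, arXiv:2611.27928 (2026).

[CPRY] M. Correggi, F. Pinsker, N. Rougerie, J. Yngvason, *Critical rotational speeds for superfluids in homogeneous traps*, J. Math. Phys. 53 (2012), 095203.

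[CRY] M. Correggi, N. Rougerie, J. Yngvason, *The transition to a giant vortex phase in a fast rotating Bose–Einstein condensate*, Commun. Math. Phys. 303 (2011), 451–508.

[LM] L. Lassoued, P. Mironescu, *Ginzburg–Landau type energy with discontinuous constraint*, J. Anal. Math. 77 (1999), 1–26.

[R] N. Rougerie, *The giant vortex state for a Bose–Einstein condensate in a rotating anharmonic trap: extreme rotation regimes*, J. Math. Pures Appl. 95 (2011), 296–347.
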